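\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{algorithm}[thm]{Algorithm}

\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\miss}{\mathsf{miss}}
\newcommand{\dist}{\mathsf{dist}}

\begin{document}

\title{\bf Oblivious Sort with the Optimal Leading Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give oblivious sort and oblivious random permutation algorithms that make $(2+\e)\,n\log_m n$ memory accesses when the client can hold $m$ elements. Up to the $\e$, this is the cost of non-oblivious $m$-way merge sort.
With the $2Z$ client storage of bucket oblivious sort, for any $\omega(1)\le Z\le n^{o(1)}$, the runtime drops from $6n\log n$ to $(2+o(1))\,n\log n/\log Z$, which we prove optimal for indivisible elements. The error probability drops from about $e^{-Z/6}$ to $\exp(-n^{1-o(1)})$.
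If the client also has $\mathrm{poly}(m)$ words for keys and bookkeeping, a non-uniform algorithm attains $(2+\e)\,n\log_m n$ for every $m\ge2$ with no error at all.
\end{abstract}

\section{Introduction}

A client that keeps an encrypted array on an untrusted server still shows the server which cells it reads and writes. An algorithm is \emph{oblivious} if this sequence of accesses says nothing about the data. Sorting and oblivious random permutation (ORP) account for much of the cost of oblivious computation. For a client with constant storage, both are known to take $\Theta(n\log n)$ accesses on indivisible elements, so much of the work on them concerns the leading constant and the benefit of more storage. This paper shows that, to first order, obliviousness adds nothing to the cost of merge sort.

\subsection{State of the Affairs}

The sorting networks of size $O(n\log n)$ in~\cite{aks,zigzag} never err, but have very large constants. For a client holding $m$ elements, the best zero-error bound we know comes from Chv\'atal's network of $m$-sorters~\cite{chvatal}. Its depth is $(48+o(1))\log_m n+115$ as $m\to\infty$, and a layer costs up to $2n$ accesses. Even applying a \emph{known} permutation with a Bene\v{s}--Clos network~\cite{benes} takes about $4n\log_m n$ accesses, and computing the switch settings obliviously costs extra~\cite{waks}.

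Bucket oblivious sort, due to Asharov, Chan, Nayak, Pass, Ren and Shi~\cite{bucket}, sends elements to random bins through a butterfly and then runs merge sort. With client storage $2Z$ it takes $6n\log n$ accesses ($4n\log n$ for ORP) and errs with probability about $e^{-Z/6}$. Ramachandran and Shi~\cite{rs} and Gu et al.~\cite{flexway} use multi-way butterflies to get optimal work and cache complexity. One algorithm of Gu et al.\ already has the optimal leading constant for page swaps when the private memory is large. CacheShuffle~\cite{cacheshuffle} permutes in $O(n\log_m n)$ accesses with $O(m)$ storage, for $m=\omega(\log n)$. All of these must keep a bucket or a cache from overflowing, which ties their error probability to its size.

Random switching networks give ORP with very little storage. A recent preprint shows that the Thorp shuffle mixes in $1600\log n$ rounds~\cite{thorp}. Mironov~\cite{mironov} shows that $2n\ln n+O(n)$ randomly placed switches achieve any constant error. Dong, Wang and Yi~\cite{dwy} determine leading constants in a different model, where only the communication among $o(n^{1/3})$ processors is observed and counted.

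\subsection{Our Results}

As in~\cite{bucket}, runtime means the number of memory accesses. The client has $m$ \emph{registers}, each holding one element, and some \emph{words} for keys and counters.

\begin{thm}[No error]\label{thm:det}
For every $\e>0$ there is a $c$ such that the following holds for all $m\ge2$ and $n\ge m^c$. A client with $m$ registers and $m^c$ words can sort $n$ elements deterministically, and can permute them exactly uniformly at random, each with a fixed access pattern of length at most $(2+\e)\,n\log_m n$. The algorithms use public tables that depend only on $n$, $m$ and $\e$.
\end{thm}

\begin{thm}[Linear client storage]\label{thm:rand}
For every $\e>0$ there is a $c$ such that the following holds for all $m\ge c$ and $n\ge m^c$. A client with $m$ registers and $O(m)$ words can perform oblivious sort and ORP in time $(2+\e)\,n\log_m n$ with error at most $\exp(-n/m^c)$. The constant in $O(m)$ is absolute, and no tables are needed.
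\end{thm}

Theorem~\ref{thm:rand} applies in the setting of~\cite{bucket}, where an element is a single word. Taking $m=\Theta(Z)$ and letting $\e$ tend to zero slowly gives the bounds stated in the abstract. Theorem~\ref{thm:det} is meant for elements that are much larger than their keys. For instance, two registers and $O_\e(1)$ words suffice to sort deterministically in time $(2+\e)\,n\log n$.

\begin{thm}[Lower bound]\label{thm:lb}
Let an algorithm perform oblivious sort or ORP on indivisible elements with error at most $1/2$, using $m\ge2$ registers and any number of words. In the worst case it makes
\begin{enumerate}
\item[(i)] at least $\log_m(n!/2)$ reads;
\item[(ii)] at least $2\log_{m+2}(n!/2)-n$ accesses;
\item[(iii)] at least $2\log_m(n!/2)-n$ accesses, if it never reads a cell twice without writing to that cell in between.
\end{enumerate}
\end{thm}

Thus the constant $2$ is optimal as $m\to\infty$. For each fixed $m$, our $(1+\e)\,n\log_m n$ reads are optimal to first order. So is our runtime within the class in~(iii), which contains our algorithms, sorting networks and bucket ORP.

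\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Algorithm & Client storage & Runtime & Error\\
\hline
$m$-way merge sort (not oblivious) & $m$ & $2n\log_m n$ & $0$\\
AKS with $m$-sorters~\cite{chvatal} & $m\to\infty$ & $(96+o(1))\,n\log_m n$ & $0$\\
Bene\v{s}--Clos (switch settings given) & $m$ & $4n\log_m n$ & $0$\\
Random switches (ORP)~\cite{mironov} & $2$ & $5.55\,n\log n$ & any constant\\
CacheShuffle (ORP)~\cite{cacheshuffle} & $O(m)$, $m=\omega(\log n)$ & $O(n\log_m n)$ & negligible\\
Bucket oblivious sort~\cite{bucket} & $2Z$ & $6n\log n$ & $\approx e^{-Z/6}$\\
\hline
\textbf{Theorem~\ref{thm:det}} & $m\ge2$, plus $m^c$ words & $(2+\e)\,n\log_m n$ & $0$\\
\textbf{Theorem~\ref{thm:rand}} & $O(m)$, $m\ge c$ & $(2+\e)\,n\log_m n$ & $\exp(-n/m^c)$\\
\hline
\end{tabular}
\caption{\textbf{Leading terms of the runtime when $\log_m n$ is large.} Storage is counted in elements. A switch on two cells counts as four accesses.}
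\end{table}

Our core task is to move labeled elements into $k$ bins of equal size. We first let a small fraction of the elements land in the wrong bins, and then repair the result with a slow method based on linear-time compaction. We take $k$ close to $m^L$ for a large constant $L$. The main step then makes $L$ passes over the data, and everything else costs only $O(\log L)$ passes. Two ideas make this work.

\paragraph{Using every register.}
A client that streams an array through $m$ registers has $m$ choices at each write. We arrange $L$ such passes along the axes of a grid, and show that they place almost all elements correctly when the labels are random. Almost none of the $\log m$ bits per write is wasted, even for $m=2$.

\paragraph{From random labels to arbitrary labels.}
Bene\v{s}--Clos routing and Valiant's two-phase routing~\cite{valiant} spend half of their time spreading the input out. We show that it is enough to permute twice within rows of $\mathrm{polylog}(k)$ elements, each time followed by a fixed wiring. The wiring is obtained by the union bound that proves the existence of extractors (see~\cite{nz}). Pippenger and Yao~\cite{py} earlier used random wiring to improve on Clos networks in a different measure, the number of crosspoints at bounded depth.

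\paragraph{Limitations.}
The results are asymptotic. The constant $c$ is very large, and we claim no practical speedup. The tables in Theorem~\ref{thm:det} are shown to exist by the probabilistic method. We do not know whether the constant $2$ can be reached with no error and only $O(m)$ words when $m$ grows.

\section{Preliminaries}

\paragraph{Notations and conventions.}
We write $[n]=\{1,\dots,n\}$, and logarithms are binary unless a base is shown. Constants in $O(\cdot)$ are absolute unless a subscript says otherwise. A vector over $[k]$ is \emph{balanced} if all $k$ values occur equally often. To \emph{$d$-partition} an array is to arrange it into $d$ consecutive parts of equal size, so that no key exceeds a key of a later part. When distinct keys are needed, we break ties by position.

\paragraph{Random-access machines.}
A word has $\Theta(\log n)$ bits. An element consists of a one-word key and an indivisible payload, which can only be copied. A server cell or a client register holds one element or a dummy, together with $O(1)$ words of tags. A read copies a cell into a register of the client's choice, overwriting it. A write stores the content of a register, or a dummy, in a cell. The client may copy keys and tags into its words, edit tags, and draw uniform integers from any range of polynomial size. Local computation is neither observed nor counted. The input and the output each occupy $n$ fixed cells.

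A subroutine that uses $O(1)$ registers can be run with two, at a constant-factor cost, by keeping its registers in fixed server cells and scanning them at each step.

\paragraph{Obliviousness.}
The \emph{access pattern} lists the address and type (read or write) of every access. It is \emph{fixed} if it depends only on the public parameters.

\begin{definition}
An algorithm obliviously implements a functionality $\mathcal F$ with error $\gamma$ if there is a simulator $\mathsf{Sim}$ such that, for every input $X$ of length $n$, the pair (access pattern, output) is within statistical distance $\gamma$ of $(\mathsf{Sim}(1^n),\mathcal F(X))$. Here $\mathsf{Sim}$ and $\mathcal F$ use independent coins.
\end{definition}

For sort, $\mathcal F$ orders the elements by key. For ORP, it applies a uniformly random permutation.

\paragraph{Building blocks.}
We rely on the following result.

\begin{fact}[Tight compaction~\cite{optorama}]\label{fact:comp}
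Given $N$ indivisible elements, some of them marked, a deterministic algorithm with a fixed access pattern and $O(1)$ client storage permutes them in time $O(N)$ so that the marked ones come first. The permutation depends only on which positions are marked.
\end{fact}

The next lemma collects known consequences; see~\cite{lsx,als,optorama}. We include the short proofs.

\begin{lemma}\label{lem:tools}
The following can be done to $N$ elements with two registers, $O(1)$ words and a fixed access pattern. Here $d\ge2$ is a power of two.
\begin{enumerate}
\item[(a)] For a secret $t$, find the $t$-th smallest key and move the $t$ smallest elements to the front, in time $O(N)$.
\item[(b)] $d$-partition in time $O(N\log d)$ if $d\mid N$, and sort in time $O(N\log N)$.
\item[(c)] Sort in time $O(N\log d)$ if the keys lie in $[d]$.
\item[(d)] Apply an exactly uniform secret permutation in time $O(N\log N)$.
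\end{enumerate}
Only (d) uses randomness.
\end{lemma}

\begin{proof}
(a) Work on copies of the keys. Recursively find the median $z$ of the medians of groups of five. For large $N$, at least $N/4$ keys lie on each side of $z$. Compute the rank of $z$, use compaction to discard exactly $\lfloor N/4\rfloor$ keys from a side that does not contain the target, update $t$, and recurse. The time is linear since $1/5+3/4<1$. One more compaction moves the elements.

(b) Halve repeatedly using (a). For sorting, first pad $N$ to a power of two.

(c) Pad $N$ to a power of two with a new largest key, which at most doubles $d$. If the keys lie in a range of $d$ consecutive integers, then after a $2$-partition one half lies in a range of $d/2$. Conditionally swap the halves to put that one first, recurse on both, and swap back. The recurrence $T(N,d)\le T(N/2,d/2)+T(N/2,d)+O(N)$, with $T(N,1)=T(1,d)=0$, gives $O(N\log d)$.

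(d) Mark a uniformly random set of $\lfloor N/2\rfloor$ elements in one scan, compact, and recurse on both parts.
\end{proof}

\begin{lemma}[Repair]\label{lem:repair}
Suppose that at most $f$ of $N$ elements are marked, where $f\le N$ is public, and that every unmarked element has the key that the sorted array has at its position. Then the array can be sorted deterministically in time $O(N+f\log N)$, with two registers, $O(1)$ words and a fixed access pattern. If the keys form a balanced vector over $[k]$, the time is $O(N+f\log k)$.
\end{lemma}

\begin{proof}
Add marks until there are exactly $f$. Tag the element at position $i$ with $i$, or with $\lceil ik/N\rceil$ in the balanced case. Compact, and sort the first $f$ elements by tag. Let $\sigma$ be the permutation applied so far. Now sort the first $f$ elements by key and apply $\sigma^{-1}$. Unmarked elements return to their places, and the $j$-th smallest marked key goes to the marked position with the $j$-th smallest tag, as required.

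To apply $\sigma^{-1}$, note that $\sigma$ was carried out by conditional copies between fixed pairs of cells. Log the conditions on the server. Then empty the scratch cells and replay the log backwards, replacing each executed copy from $u$ to $v$ by moving the element in $v$, if there is one, to $u$. Each element retraces the route that led to its cell, and these routes are disjoint.
\end{proof}

\begin{lemma}[Small arrays]\label{lem:small}
For every $a\ge2$, any $N\le m^a$ elements can be sorted deterministically in time $O_a(N)$, with $m$ registers, $O(m)$ words and a fixed access pattern.
\end{lemma}

\begin{proof}
If $m<16$, then $N=O_a(1)$. Otherwise pad $N$ to a power of two. Columnsort~\cite{leighton} sorts $us$ elements, where $s\mid u$ and $2s^2\le u$, using fixed permutations and four rounds of sorting disjoint groups of at most $u$ elements. If $u\ge16$ is a power of two, the largest permitted $s$ is at least $u^{1/4}$. Start from the largest power of two $u\le m$ and nest this reduction $O(\log a)$ times.
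\end{proof}

\section{Our Construction}\label{sec:construction}

This section proves Theorem~\ref{thm:det}. Sections~\ref{sec:split} and~\ref{sec:bin} build a deterministic bin assignment, from which Sections~\ref{sec:orp} and~\ref{sec:sort} derive ORP and sort.

Fix a sufficiently large integer $L$, and put $\ell=L\log m$ and $\eta=\ell^{-4}$. Let $k$ be the largest power of two that is at most $\eta^2m^L$. Let $b$ and $S$ be the smallest powers of two that are at least $mL$ and $\ell^{10}$, respectively. Put $G=b^L$ and $U=Gk^2$. Since $\ell\ge L$ is large,
\begin{equation}\label{eq:params}
S^2\le k\le\eta^2G,\qquad U\le m^{2L^2},\qquad
\log k\ge\Bigl(1-O\bigl(\tfrac{\log L}{L}\bigr)\Bigr)L\log m .
\end{equation}

\subsection{Splitting Randomly Labeled Elements}\label{sec:split}

Call a permutation $\sigma$ of $[b]$ \emph{admissible} if $\sigma(i)\ge i-m+1$ for all $i$. The client can apply it to $b$ cells with $b$ reads and $b$ writes, in an order that does not depend on $\sigma$. It reads the cells from left to right, and writes output $t$ once it has read inputs $1,\dots,\min(b,t+m-1)$. The element $\sigma^{-1}(t)$ is then available, and at most $m$ elements are held at any time.

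Arrange $G$ elements in the grid $[b]^L$. A \emph{routing} consists of $L$ passes, where pass $j$ applies an admissible permutation to each line parallel to the $j$-th axis. Different lines may use different permutations. We write $\rho(x)$ for the final position of input $x$ under routing $\rho$. All routings share one access pattern, of length $2LG$.

Given a balanced coloring $h:[b]^L\to[k]$ of the outputs and labels $u:[b]^L\to[k]$ on the inputs, let
\[
\miss(u)=\min_\rho\,\bigl|\{x: h(\rho(x))\ne u(x)\}\bigr| .
\]

\begin{lemma}\label{lem:split}
There is a balanced coloring $h$ such that $\E[\miss(u)]\le2\eta G$ for uniformly random $u$.
\end{lemma}

The proof draws the routing first and then couples the labels to it. The same $h$ serves every input, much as one hash function serves every block in block-source extraction~\cite{nz}.

\begin{proof}
Choose $\rho$ and a balanced $h$ uniformly and independently. A uniform admissible $\sigma$ can be generated in the order $\sigma(b),\sigma(b-1),\dots,\sigma(1)$. Whatever the earlier choices were, $\sigma(i)$ has exactly $\min(m,i)$ options, because its $b-i+\min(m,i)$ permitted values include the $b-i$ already used.

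Expose the paths of the inputs $x=(x_1,\dots,x_L)$ in decreasing lexicographic order of $(x_L,\dots,x_1)$. In pass $j$, input $x$ enters a line $(y_1,\dots,y_{j-1},*,x_{j+1},\dots,x_L)$ at position $x_j$. The element entering this line at a position $i\ne x_j$ started at a point whose last coordinates are $(i,x_{j+1},\dots,x_L)$. Its path has therefore been exposed if and only if $i>x_j$. So $x$ has $\min(m,x_j)$ equally likely options in pass $j$. Different sequences of options give different endpoints. Hence, given the earlier paths, $\rho(x)$ is uniform on a set $Y_x$ of size
\[
D(x)=\prod_{j=1}^L\min(m,x_j).
\]

Let $p_x(a)$ be the fraction of $Y_x$ with color $a$. Define labels $u(x)$ in the same order. Given $h$ and the earlier paths and labels, $h(\rho(x))$ has law $p_x$. Using fresh coins and a maximal coupling, choose $u(x)$ so that under this conditioning it is uniform on $[k]$ and differs from $h(\rho(x))$ with probability $\frac12\sum_a|p_x(a)-1/k|$. The resulting $u$ is uniform and independent of $h$.

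The set $Y_x$ depends only on $\rho$. Given $\rho$, the count $D(x)p_x(a)$ is thus hypergeometric, with mean $D(x)/k$ and variance at most $D(x)/k$. It follows that $\Pr[u(x)\ne h(\rho(x))]\le\frac12\sqrt{k/D(x)}$. Since $\sum_{i\le b}\min(m,i)^{-1/2}\le(b+m)/\sqrt m$, summing over $x$ gives
\[
\E_{h,u}[\miss(u)]\le\frac{\sqrt k}{2}\Bigl(\frac{b+m}{\sqrt m}\Bigr)^L
\le\frac G2\sqrt{\frac k{m^L}}\Bigl(1+\frac1L\Bigr)^L\le2\eta G .
\]
Some $h$ does at least as well as the average.
\end{proof}

Fix such an $h$. The procedure \textsc{Split} scans the labels of $G$ elements, finds an optimal routing locally, and executes it. In the last pass it writes output $y$ to the next free cell of bin $h(y)$. Every bin receives $G/k$ elements, the access pattern is fixed, and the time is $(2L+O(1))G$.

\subsection{Oblivious Bin Assignment}\label{sec:bin}

The input is now an array of $N$ elements, where $U\mid N$, with arbitrary balanced labels in $[k]$. The goal is to sort it by label. We call the $k$ equal parts of the output \emph{bins}.

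For $u\in[k]^P$ with $G\mid P$, let $\miss(u)$ be the sum of $\miss$ over its consecutive groups of $G$ entries. Let
\[
\dist(u)=\frac12\sum_{a\in[k]}\bigl|\,|u^{-1}(a)|-P/k\,\bigr|,
\]
which is the Hamming distance from $u$ to the nearest balanced vector. Changing one entry of $u$ changes $\miss(u)$ by at most one. Also $\dist(u)\le\miss(u)$, since $h$ is balanced. If the entries of $u$ are independent and every label has expected count $P/k$, then every count has variance at most $P/k$, so
\begin{equation}\label{eq:dist}
\E[\dist(u)]\le\tfrac12\sqrt{kP}\le\eta P .
\end{equation}

\begin{lemma}[Wiring]\label{lem:wiring}
For every positive multiple $P$ of $G$ there are permutations $\pi^P_1,\dots,\pi^P_S$ of $[P]$ such that every $u\in[k]^P$ satisfies
\[
\frac1S\sum_{j=1}^S\miss(u\circ\pi^P_j)\le\dist(u)+4\eta P .
\]
\end{lemma}

\begin{proof}
It suffices to treat balanced $u$, since one changed entry changes the left side by at most one. Choose the permutations uniformly and independently, and fix a balanced $u$. Each $u\circ\pi^P_j$ is a uniform balanced vector. By symmetry, such a vector can also be obtained by drawing $w$ uniformly from $[k]^P$ and moving to a uniformly chosen nearest balanced vector. Lemma~\ref{lem:split} and~\eqref{eq:dist} therefore give $\E[\miss(u\circ\pi^P_j)]\le3\eta P$.

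Expose the $SP$ values of the permutations one at a time. A transposition changes $\sum_j\miss(u\circ\pi^P_j)$ by at most $2$, so the Doob martingale of this sum has differences at most $2$. By Azuma's inequality, the sum exceeds $4\eta SP$ with probability at most $\exp(-\eta^2SP/8)\le\exp(-\ell^2P/8)$. There are at most $k^P\le e^{\ell P}$ choices of $u$, so the permutations work for all of them with probability at least $1-e^{-P}$.
\end{proof}

These permutations and $h$ are the public tables. We need one more operation. To \emph{deal} an array is to view it as a matrix with $S$ columns and permute within each row, so that every label that occurs $t$ times in total occurs $\lfloor t/S\rfloor$ or $\lceil t/S\rceil$ times in each column. We call the columns \emph{piles}. A deal exists by the edge-coloring argument used for Clos networks.

\begin{lemma}\label{lem:deal}
An array whose length is a multiple of $S$ and at most $U$ can be dealt with a fixed access pattern, in time $O(\log L)$ per element. The client may number the piles in any secret order.
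\end{lemma}

\begin{proof}
The client reads all the labels and forms the bipartite multigraph in which each element joins its row to its label. It splits each label vertex into vertices of degree $S$ and at most one of smaller degree. By K\"onig's theorem, this graph has a proper edge coloring with $S$ colors. Sending each element to the column given by its color is a deal, and remains one if the colors are renamed.

If $S\le m$, each row is permuted inside the client. Otherwise $m<2\ell^{10}$, so $\ell<L(1+10\log\ell)$, which forces $\ell\le L^2$. Then Lemma~\ref{lem:tools}(b) permutes a row in time $O(S\log S)=O(S\log L)$.
\end{proof}

\begin{algorithm}[Oblivious Bin Assignment]\label{alg:bin}
Let $P=N/k^2$ and $Q=Gk^2/S^2$. Both are multiples of $G$.
\begin{enumerate}
\item Cut the array into $P$ \emph{chunks} of size $k^2$, and deal each chunk.
\item For each $j\in[S]$, list the $j$-th piles of the chunks $\pi^P_j(1),\dots,\pi^P_j(P)$. Cut this list into \emph{batches} of $G$ piles. Each batch has $SQ$ elements.
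\item Deal each batch into piles with label vectors $v_1,\dots,v_S\in[k]^Q$. Among the $S$ cyclic renumberings of the piles, use one that minimizes $\sum_j\miss(v_j\circ\pi^Q_j)$.
\item In each batch, reorder pile $j$ so that its label vector becomes $v_j\circ\pi^Q_j$. Apply \textsc{Split} to each consecutive group of $G$ elements of each pile.
\item Mark the elements that are in the wrong bin, and apply Lemma~\ref{lem:repair} with $f=\lfloor11\eta N\rfloor$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:bin}
Algorithm~\ref{alg:bin} sorts every balanced input by label. It is deterministic, has a fixed access pattern, and takes time $(2L+O(\log L))N$ with $m$ registers and $O(LU)$ words.
\end{lemma}

\begin{proof}
We must show that at most $11\eta N$ elements are marked in Step~5.

First we show that the batches are nearly balanced. Let $q_i(a)$ be the fraction of chunk $i$ with label $a$. For the analysis only, draw $u\in[k]^P$ with independent entries $u(i)\sim q_i$. The input is balanced, so~\eqref{eq:dist} applies to $u$. Consider a batch $B$ whose piles come from the sequence $I$ of $G$ chunks. The count of label $a$ in $B$ is within $G$ of $(k^2/S)\sum_{i\in I}q_i(a)$. Hence
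\[
\dist(B)\le\frac{k^2}{S}\cdot\frac12\sum_a\Bigl|\sum_{i\in I}q_i(a)-\frac Gk\Bigr|+\frac{kG}2
\le\frac{k^2}{S}\,\E[\miss(u|_I)]+\eta|B| .
\]
The second step uses Jensen's inequality, $\dist\le\miss$, and $S/k\le1/S\le\eta$. The vectors $u|_I$ are exactly the consecutive groups of the vectors $u\circ\pi^P_j$. By Lemma~\ref{lem:wiring} and~\eqref{eq:dist},
\begin{equation}\label{eq:batches}
\sum_B\dist(B)\le k^2\bigl(\E[\dist(u)]+4\eta P\bigr)+\eta N\le6\eta N .
\end{equation}

Next fix a batch $B$. Its piles in Step~3 satisfy $\dist(v_i)\le\dist(B)/S+k/2$. Averaged over the $S$ renumberings, the number of its elements that \textsc{Split} misplaces is
\[
\sum_{i=1}^S\frac1S\sum_{j=1}^S\miss(v_i\circ\pi^Q_j)
\le\sum_{i=1}^S\bigl(\dist(v_i)+4\eta Q\bigr)\le\dist(B)+5\eta|B|,
\]
because $k\le\eta Q$. The chosen renumbering does no worse. Summing over the batches and using~\eqref{eq:batches} gives the bound $11\eta N$.

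Every step has a fixed access pattern. In particular, the renumbering affects only the secret permutations within rows. The two rounds of dealing take time $O(N\log L)$. The fixed reorderings take $O(N)$, which includes reading the $SP\le N$ table entries for Step~2 from the server. The calls to \textsc{Split} take $(2L+O(1))N$, and the repair takes $O(N+\eta N\log k)=O(N)$. The labels of a batch, its edge coloring, the tables $h$ and $\pi^Q_j$, and a routing all fit in $O(LU)$ words.
\end{proof}

\subsection{Oblivious Random Permutation}\label{sec:orp}

Assume $n\ge kU$. Choose $t$ with $kU\le n/k^t<k^2U$, and let $N_0=U\lceil n/(Uk^t)\rceil\le k^2U$. Pad the input with dummies to length $n'=N_0k^t\le(1+1/k)n$.

The algorithm is a recursive shuffle in the style of~\cite{sandelius}, with $t$ phases. At the start, the whole array is one \emph{segment}. A phase gives every segment uniformly random balanced labels, drawn without replacement in one scan with $k$ counters, and applies Algorithm~\ref{alg:bin}. The bins become the segments of the next phase. For each final segment, the client draws a uniform permutation of $[N_0]$, writes it into the tags, and sorts by tag using Lemma~\ref{lem:small}. One compaction then removes the dummies.

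\begin{lemma}\label{lem:orp}
The output is an exactly uniform permutation of the input, and the access pattern is fixed.
\end{lemma}

\begin{proof}
The bins of a segment form a uniformly random ordered partition of it into $k$ equal sets. By induction, the later steps order these sets uniformly and independently, whatever order they start in. So the padded array is uniformly permuted. The relative order of its real elements is independent of the positions of the dummies, and the last compaction depends only on those positions. Every subroutine has a fixed access pattern.
\end{proof}

\subsection{Oblivious Sort}\label{sec:sort}

Following ORP by merge sort, as in~\cite{bucket}, would double the runtime. We instead run the same phases with labels derived from the keys. The labels come from regular sampling, in the manner of Munro and Paterson~\cite{mp}.

\begin{lemma}\label{lem:quant}
Given $N$ distinct keys, where $k^3\mid N$, a client with $O(k^3)$ words can find the keys of ranks $aN/k$ for all $a\in[k]$, deterministically, with a fixed access pattern and in time $O(N)$.
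\end{lemma}

\begin{proof}
Read the keys in groups of $k^3$, sort each group locally, and write every $k$-th key to a sample array. Let $r(z)$ and $s(z)$ count the keys and the samples that are at most $z$. Each group contributes between $0$ and $k-1$ to $r(z)-ks(z)$, so $ks(z)\le r(z)<ks(z)+N/k^2$.

Now $k^2$-partition the sample, in time $O((N/k)\log k)$, and load the largest key $z_i$ of each part $i$. Then $iN/k^2\le r(z_i)<(i+1)N/k^2$. So the key of rank $aN/k$ lies in the interval $(z_{ak-1},z_{ak}]$, which contains at most $2N/k^2$ keys.

In one scan, compute every $r(z_i)$ exactly and copy the keys to a scratch array, replacing those outside these $k$ intervals by $+\infty$. Compact the finite keys into the first $2N/k$ cells. The values $r(z_i)$ determine the rank of each wanted key among these cells, so $k$ applications of Lemma~\ref{lem:tools}(a) find them all in time $O(N)$.
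\end{proof}

To sort, pad the input to length $n'$ with keys larger than all others. In each phase, apply Lemma~\ref{lem:quant} to every segment, label each element by the quantile interval that contains its key, and apply Algorithm~\ref{alg:bin}. The labels are balanced, so this $k$-partitions the segment. After $t$ phases, sort the final segments using Lemma~\ref{lem:small} and drop the padding. The output is always sorted, and the access pattern is fixed.

\subsection{Efficiency}\label{sec:eff}

Both algorithms run $t\le\log n/\log k$ phases, each in time $(2L+O(\log L))n'$. The final segments have size $m^{O(L^2)}$, so the remaining steps take $O_L(n)$. By~\eqref{eq:params}, the total is
\begin{equation}\label{eq:total}
\Bigl(2+O\bigl(\tfrac{\log L}{L}\bigr)\Bigr)\,n\log_m n+O_L(n).
\end{equation}
The client uses $m^{O(L^2)}$ words. Choose $L$ large in terms of $\e$, and then $c$ large in terms of $L$ and $\e$. Since $\log_m n\ge c$, the total is at most $(2+\e)\,n\log_m n$. This proves Theorem~\ref{thm:det}.

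The leading term comes only from the passes of \textsc{Split}, and is divided equally between reads and writes. Following every other read by a write-back leaves~\eqref{eq:total} unchanged and puts the algorithms in the class of Theorem~\ref{thm:lb}(iii). The local search for an optimal routing may be exhaustive. It takes constant time per group when $m$ and $\e$ are fixed, but is expensive when $m$ grows. The algorithm of the next section needs no such search.

\section{Extensions}

\subsection{Extension to Linear Client Storage}

We now prove Theorem~\ref{thm:rand}. With $O(m)$ words the client cannot hold enough pivots to label the elements $L$ passes ahead, so it must compare as it moves them. We follow the outline of the distribution sort of Gu et al.~\cite{flexway}: permute the input publicly, sample pivots, and distribute. The difference is that an overflow is not fatal. Surplus elements go to wrong bins and are repaired later, and the rare segments on which the repair fails are swept up at the end, as in~\cite{goodrich}. This is what frees the error probability from the client storage.

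Let $L$ be a large integer and $m\ge2^L$. We redefine the parameters. Let $\mu=2^\ell$ be the largest power of two that is at most $m$, so that $\ell\ge L$, and put $\eta=\ell^{-4}$. Let $k$ and $\delta$ be the largest powers of two that are at most $\eta^2\mu$ and $\ell^{-2}$, respectively. Put $K=k^L$. Both $\mu$ and $1/\delta$ divide $K$.

\begin{algorithm}[Randomized $K$-Partition]\label{alg:rand}
The input is a segment of $N\ge K^6$ elements with distinct keys, where $K^2\mid N$.
\begin{enumerate}
\item Permute the segment by the Fisher--Yates shuffle, with fresh coins that need not be hidden.
\item Copy the first $N/K$ keys and $K$-partition the copies. For $i<K$, let the pivot $z_i$ be the largest key of part $i$. Declare these $N/K$ elements \emph{lost}, and no others.
\item Distribute the segment down a $k$-ary tree of bins of depth $L$. A bin at depth $j$ has $N/k^j$ cells and is responsible for $k^{L-j}$ consecutive intervals between pivots. To process a bin, load the $k-1$ pivots that separate its children, and read it in groups of $\mu$ elements. Label each lost element with a uniformly random child, and every other element with the child responsible for its key. Write exactly $\mu/k$ elements of the group to each child, respecting as many labels as possible. Elements sent against their labels become lost.
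\item From every leaf, move the $\delta N/K$ smallest and the $\delta N/K$ largest elements to a pool. Then $K$-partition the pool and return its $i$-th part to leaf $i$.
\end{enumerate}
\end{algorithm}

Step~3 takes time $2LN+O(K)$. The other steps take $O(N)$ by Lemma~\ref{lem:tools}, since $\delta\log K\le1$. The access pattern depends only on the coins of Step~1.

\begin{lemma}\label{lem:rand}
On every input, Algorithm~\ref{alg:rand} fails to $K$-partition the segment with probability at most $\exp(-N/K^5)$.
\end{lemma}

\begin{proof}
The algorithm only compares keys, so after Step~1 we may regard them as independent and uniform in $[0,1]$. Put $z_0=0$ and $z_K=1$. By the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{massart}, the empirical distribution function of $s$ such keys is everywhere within $\theta$ of the identity, except with probability $2e^{-2s\theta^2}$. Apply this with $\theta=K^{-2}$ to the sample and to the whole segment. Except with probability $4\exp(-2N/K^5)$, every $z_i$ is within $K^{-2}$ of $i/K$, and its rank is within $2N/K^2$ of $iN/K$.

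Fix a sample with $|z_i-i/K|\le K^{-2}$ for all $i$. A bin at depth $j$ is then responsible for an interval of length $k^{-j}(1\pm2/K)$. Condition on all labels and moves made before a bin $v$ is processed, where the moves are chosen using only labels and positions. The keys of the elements of $v$ that are not lost are then independent and uniform in its interval. So the labels in $v$ are independent, and each takes any given value with probability at least $(1-4/K)/k$. Comparing with a binomial variable, the expected amount by which a group falls short of $\mu/k$ elements labeled with a child $w$ is at most
\[
\frac4K\cdot\frac\mu k+\sqrt{\frac\mu k}\le2\eta\,\frac\mu k .
\]

Let $X_v$ be the fraction of lost elements in $v$. A lost element of $w$ either was already lost and drew the label $w$, or fills such a shortfall. Hence the conditional expectation of $X_w$ is at most $X_v+2\eta$. Moreover, $X_w$ is an average of independent variables in $[0,1]$, one for each of the at least $N/K^2$ groups of $v$. By Hoeffding's inequality, $X_w\le X_v+3\eta$ except with probability $\exp(-2\eta^2N/K^2)\le\exp(-N/K^3)$. There are fewer than $2K$ bins, so all the exceptional events together have probability at most
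\[
4\exp(-2N/K^5)+2K\exp(-N/K^3)\le\exp(-N/K^5).
\]

Suppose that none occurs. An element of leaf $i$ is a \emph{stranger} if its rank lies outside $((i-1)N/K,\,iN/K]$. At most a $1/K+3L\eta$ fraction of the leaf is lost. Its other keys lie in $(z_{i-1},z_i]$, and at most $4N/K^2$ of them are strangers. So the fraction of strangers is at most $5/K+3\ell^{-3}\le\delta$. Strangers are the smallest or the largest elements of their leaf, so Step~4 removes them all. Each leaf keeps exactly $(1-2\delta)N/K$ elements of its own rank range. The pool thus holds exactly $2\delta N/K$ elements of each range, and partitioning it returns each to the right leaf.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
We begin with sort. Assume $n\ge K^7$, choose $t$ with $K^6\le n/K^t<K^7$, and let $N_0=K\lceil n/K^{t+1}\rceil$. Pad the input with large keys to length $n'=N_0K^t\le(1+K^{-5})n$. Run $t$ phases, each applying Algorithm~\ref{alg:rand} to every segment; the leaves become the next segments. After each application, check in one scan whether it succeeded, and in a second scan mark the whole segment if it did not. Then sort the final segments using Lemma~\ref{lem:small}.

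Every segment that ever contained an element left unmarked was partitioned correctly, so that element is at its sorted position. Finish by applying Lemma~\ref{lem:repair} with $f=n'/K$, ignoring any marks beyond the first $f$.

Let $F$ be the total size of the failed segments. The output is correct if $F\le f$. By Lemma~\ref{lem:rand}, whatever happened earlier, each segment multiplies $\exp(F/K^5)$ by a factor of expectation at most $2$. At most $2n'/K^7$ segments are processed, so Markov's inequality gives
\[
\Pr[F>n'/K]\le2^{2n'/K^7}\exp(-n'/K^6)\le\exp(-2n/K^7).
\]
The simulator reproduces the access pattern exactly by drawing the Fisher--Yates coins.

Each phase takes time $(2L+O(1))n'$, and $\log K\ge(1-O(\log L/L))L\log m$. The final segments have size at most $m^{7L}$. The repair takes time $O(n+(n/K)\log n)$, and $K\ge L\log m$. So the total is again bounded by~\eqref{eq:total}. The client holds at most $\mu$ elements and $O(\mu)$ words.

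For ORP, give the elements independent secret keys from $[n^3]$ and sort by them. Let $g=\lceil n/K\rceil$. Mark the elements whose key is not unique, and then the first few others, so that exactly $g$ are marked; if there are too many, mark only the first $g$. Compact, and permute the first $g$ elements using Lemma~\ref{lem:tools}(d). The additional time is within the bound for the repair.

If more than $g$ elements have non-unique keys, then at least $j=\lceil g/2\rceil$ elements repeat an earlier key. This has probability at most $\binom njn^{-2j}\le e^{-n/K}$. Now replace the output of the sort by the correct one, and condition on any multiset of keys in which at most $g$ elements have non-unique keys. This determines the marked positions. By symmetry, the elements at the unmarked positions form a uniformly random sequence of $n-g$ distinct inputs, and the last step orders the others uniformly. The output is thus uniform and independent of the access pattern. The error is at most
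\[
\exp(-2n/K^7)+\exp(-n/K)\le\exp(-n/m^{7L}).
\]
Choosing $L$ and then $c$ as in Section~\ref{sec:eff}, with $c\ge2^L$, completes the proof.
\end{proof}

\subsection{Optimality}

The lower bound refines the counting arguments of Aggarwal and Vitter~\cite{av} and Goldreich and Ostrovsky~\cite{go}. To get the constant, we count the movements of elements without recording which registers hold them.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Say that an access pattern \emph{admits} a permutation if some choice of registers for its reads and writes rearranges the input by that permutation. Take an input with distinct payloads and with distinct keys in uniformly random order. In the ideal experiment, the permutation from input to output is uniform and independent of the simulated pattern. In the real experiment, the following always holds: the pattern is one the algorithm can produce, and if the output is a rearrangement of the input, the pattern admits it. This event has probability at least $1/2$ in the ideal experiment. So some pattern of the algorithm admits at least $n!/2$ permutations. Let it have $R$ reads and $W$ writes.

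For an admitted permutation, trace each output back through the copies that produced it. This gives each element an \emph{itinerary}, which at every moment is either in the client or in one cell. Different itineraries never share a cell or a register. Together they determine the permutation.

For (i), reconstruct the itineraries backwards in time. A write offers no choice, since an itinerary in the written cell must have come from the client. Just after a read, suppose that $s\le m$ itineraries are in the client. At most one of them arrived by this read, and if $s=m$ then exactly one did. So there are at most $m$ choices, and $n!/2\le m^R$.

For (iii), a read offers a choice only if its cell is an input cell or has been written. Under the stated condition there are at most $W+n$ such reads. Hence
\[
\log_m(n!/2)\le\min(R,W+n)\le(R+W+n)/2 .
\]

For (ii), reconstruct the itineraries forwards. A \emph{version} is the content of a cell from a write, or from the start, until the next write to that cell. Let $W'$ count the writes whose version is later read or is part of the output. No itinerary uses any other write. Each of these $W'$ writes offers at most $m+1$ choices, namely which itinerary leaves the client, if any. An itinerary in an output version stays there. For any other version that is read $j\ge1$ times, there are at most $j\le2^{j-1}$ choices of the read by which its itinerary leaves. At least $W'-n$ versions are read, so
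\[
n!/2\le(m+1)^{W'}\,2^{R-W'+n}\le(m+2)^{(R+W'+n)/2}\le(m+2)^{(R+W+n)/2},
\]
where we used $R-W'+n\ge0$ and $2\le\sqrt{m+2}$.
\end{proof}

\end{document}
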